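\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[inline]{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}
\setlist[enumerate]{label={\roman*.}, ref={(\roman*)}}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
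\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}

\title{On the degenerate Tur\'an problem for graphs with extra structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The abstract chromatic number of Coregliano and Razborov determines the Tur\'an density of graphs with extra structure. When it equals $2$ the density vanishes, and the order of magnitude of the extremal function has so far been studied one kind of structure at a time.

We give a general treatment of this degenerate case, in which the deciding parameter is the VC dimension of the extra structure. For every structure of finite VC dimension, in any arity, we prove an analogue of F\"uredi's Theorem: if the forbidden patterns have maximum degree $t$, then the extremal function is either $\Omega(n^2)$ or $O(n^{2-1/(st)})$, where $s$ depends only on the structure. For semialgebraic structure on $\RR^d$ we can take $s=d+1$. A similar gap holds for cliques of every size. The proof rests on a partite Ramsey theorem for sparse graphs, whose bipartite case is sharp.

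For binary languages we obtain a dichotomy. If the VC dimension is finite, then for every forbidden family the distance of the Tur\'an exponent from $2$ agrees, up to a constant factor, with that of an explicit problem about zero-one matrices. If it is infinite, then already matchings have exponents arbitrarily close to $2$. Which case occurs can be decided from a finite list of axioms.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Stone--Simonovits Theorem gives the maximum number of edges in a graph without a fixed subgraph $H$ up to an error of $o(n^2)$, so it says little when $H$ is bipartite. In this \emph{degenerate} case the K\H{o}v\'ari--S\'os--Tur\'an Theorem~\cite{KST54} gives a bound $O(n^{2-\epsilon})$, but its $\epsilon$ depends on the size of $H$. One of the few general results of the area shows that a bound on the degrees is enough.

\begin{theorem}[F\"uredi~\cite{Fur91}, Alon--Krivelevich--Sudakov~\cite{AKS03}]\label{thm:Furedi}
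Let $H$ be a bipartite graph in which all vertices of one class have degree at most $t$. Then a graph on $n$ vertices with no copy of $H$ has $O(n^{2-1/t})$ edges.
\end{theorem}

The same questions have been asked for graphs that carry extra structure, such as a linear order~\cite{PT06}, a cyclic order~\cite{BKV03} or an order of the edges~\cite{GMN23}. In the non-degenerate case there is a general answer. Coregliano and Razborov~\cite{CR20} described the extra structure by a universal first-order theory and expressed the Tur\'an density through an \emph{abstract chromatic number}. Coregliano~\cite{Cor20} extended this to the density of $\ell$-cliques and found a formula for the abstract chromatic number in terms of a partite version of Ramsey's Theorem; see~\cite{GHK24} for further consequences. These results give only $o(n^\ell)$ when the abstract chromatic number is at most $\ell$. The conclusion of~\cite{Cor20} points out that this range had only been treated case by case, even for $\ell=2$.

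The best understood case is that of a linear order, which amounts to the extremal theory of zero-one matrices. Here the order can change the exponent~\cite{PT06}, and analogues of the unordered bounds are recent. Janzer, Janzer, Magnan and Methuku~\cite{JJMM24} proved the bound $n^{2-1/t+o(1)}$ for matrices with at most $t$ ones in each row, as conjectured by Methuku and Tomon~\cite{MT22}. Gishboliner and Li~\cite{GL26} proved the bound $n^{1+o(1)}$ for acyclic matrices. Both proofs work with nested partitions of the line into intervals. For general structure we know of no earlier bound beyond what follows from~\cite{KST54} and Ramsey's Theorem.

In this paper we show that the degenerate case is governed by the VC dimension of the extra structure. We first prove that Theorem~\ref{thm:Furedi} survives, with $t$ replaced by $st$, whenever $m$ atomic formulas in one variable cut the vertex set into $o(m^s)$ cells (Theorem~\ref{thm:Turan}). The predicates may have any arity, and there is a version for $\ell$-cliques. No assumption is made on the graph itself. This distinguishes the result from the Zarankiewicz-type theorems of~\cite{FPSSZ17,HMST24}, where it is the edge relation that has bounded VC dimension. The bound comes from a sparse form of the partite Ramsey theorem (Theorem~\ref{thm:Ramsey}), in which the number $st$ is best possible.

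For binary languages we can handle all forbidden families, with no restriction on degrees. If the VC dimension is finite, the problem reduces to zero-one matrices at the cost of a constant factor in the saving in the exponent (Theorem~\ref{thm:reduction}). If it is infinite, both this reduction and the analogue of Theorem~\ref{thm:Furedi} fail, and an algorithm tells the two cases apart (Theorem~\ref{thm:dichotomy}).

As in~\cite{JJMM24}, we color common neighborhoods with boundedly many colors and then apply Ramsey's Theorem. The new step is the source of the coloring. In place of intervals we use Matou\v{s}ek's $(p,q)$-theorem~\cite{Mat04}, applied to all definable sets of bounded complexity that cover a common neighborhood. For a single linear order the exponent of~\cite{JJMM24} remains better than ours.

\bigskip

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:main} the precise statements. In Section~\ref{sec:transversals} we construct uniform transversals of intersecting families, which we use in Section~\ref{sec:Ramsey} to prove Theorem~\ref{thm:Ramsey}. Theorem~\ref{thm:Turan} is deduced in Section~\ref{sec:Turan}, and Theorems~\ref{thm:reduction} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:binary}. Section~\ref{sec:concrete} treats concrete theories, and Section~\ref{sec:conclusion} lists what remains open.

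\section{Preliminaries}
\label{sec:prelim}

We write $[n]\df\{1,\ldots,n\}$. A \emph{copy} of a graph $H$ in a graph $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges.

\subsection{Graphs with extra structure}

We follow the framework of~\cite{CR20,Cor20}. A language $\cL$ is a finite set of predicate symbols of positive arity. The letter $r\geq 2$ always denotes an upper bound on the arities, and $\cL$ is \emph{binary} if we can take $r=2$. In every structure, predicates are false on tuples with a repeated entry. A \emph{theory} $T$ is a universal theory over $\cL$ with arbitrarily large finite models, so its models are closed under induced substructures. All models are finite, except for one ultraproduct in Section~\ref{sec:transversals}.

For tuples $\bar u,\bar v$ and a set $X$ of vertices of a structure, we write $\bar u\equiv_X\bar v$ if $\bar u$ and $\bar v$ satisfy the same quantifier-free formulas, with equality, having parameters in $X$. We omit $X$ if it is empty. This relation holds if and only if it holds for all corresponding subtuples of length at most $r$.

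\begin{definition}[Extremal function]
A \emph{$T$-graph} is a pair $(M,G)$, where $M$ is a model of $T$ and $G$ is a graph on $V(M)$. It \emph{contains} $(M',G')$ if some embedding of $M'$ in $M$ as an induced substructure is also a copy of $G'$ in $G$. For a family $\cF$ of non-empty $T$-graphs, $\ex_T^\ell(n,\cF)$ is the maximum number of $\ell$-cliques in a $T$-graph with at most $n$ vertices that contains no member of $\cF$.
\end{definition}

This is the non-induced setting of~\cite{Cor20}. Degrees in a $T$-graph always refer to its graph.

\subsection{Split graphs and Ramsey patterns}

An \emph{$\ell$-split set} is a finite set partitioned into possibly empty parts $V_1,\ldots,V_\ell$, each of which is linearly ordered. Two tuples have the same \emph{split type} if the map between corresponding entries is a well-defined bijection that preserves parts and the order inside each part.

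An \emph{$\ell$-split graph} is a graph on an $\ell$-split set whose parts are independent. Its \emph{back-degree} is the maximum number of neighbors that a vertex has in earlier parts. One split graph \emph{contains} another if it has a copy of it that preserves parts and orders. Thus $2$-split graphs are zero-one matrices, with $V_1$ indexing columns and $V_2$ indexing rows, and the back-degree is the maximum number of ones in a row. For a family $\cB$ of non-empty $\ell$-split graphs, $z^\ell(m,\cB)$ is the maximum number of $\ell$-cliques in an $\ell$-split graph with parts of size at most $m$ that contains no member of $\cB$.

\begin{definition}[Uniformity and Ramsey patterns~\cite{Cor20}]
A structure $M$ is \emph{uniform} on a split set $V\subseteq V(M)$ if $\bar u\equiv\bar v$ for all tuples $\bar u,\bar v$ from $V$ of the same split type.

An \emph{$\ell$-Ramsey pattern} $Q$ assigns to each $P\in\cL$ a set of split types of injective tuples whose length is the arity of $P$. For an $\ell$-split set or graph $V$, let $Q[V]$ be the structure on its vertices in which $P$ holds exactly on the tuples of the assigned split types. We call $Q$ \emph{admissible} if $Q[V]$ is a model of $T$ for every $V$.
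\end{definition}

Clearly $M$ is uniform on $V$ if and only if it induces some $Q[V]$ on $V$. There are finitely many patterns, and each inadmissible one has a finite witness. Hence there is $m_0=m_0(T,\ell)$ such that
\begin{equation}\label{eq:admissible}
\text{$Q$ is admissible if $Q[V]$ is a model and all parts of $V$ have size $\geq m_0$.}
\end{equation}
In particular, admissible patterns exist, by Ramsey's Theorem.

For a family $\cF$ of $T$-graphs, let $\cF_Q$ be the family of $\ell$-split graphs $B$ such that $(Q[B],B)$ is isomorphic to a member of $\cF$. For admissible $Q$, the definitions give
\begin{equation}\label{eq:translate}
(Q[B],B)\text{ contains a member of }\cF\iff B\text{ contains a member of }\cF_Q.
\end{equation}
By~\cite[Theorem~3.5]{Cor20}, the abstract chromatic number $\chi_T(\cF)$ of the theory of $\cF$-free $T$-graphs satisfies
\begin{equation}\label{eq:chi}
\chi_T(\cF)\leq\ell\iff\cF_Q\neq\varnothing\text{ for every admissible $\ell$-Ramsey pattern $Q$}.
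\end{equation}
The reader may take~\eqref{eq:chi} as the definition of $\chi_T(\cF)$.

\begin{definition}[Uniform copies]
A copy of a split graph $B$ in a $T$-graph $(M,G)$ is \emph{uniform} if $M$ is uniform on its image, with the parts and orders inherited from $B$. For a graph $H$, we write $H\to_T B$ if $(M,H)$ has a uniform copy of $B$ for every model $M$ of $T$ on $V(H)$.
\end{definition}

\subsection{VC dimension and deficiency}

\begin{definition}[VC dimension of a theory]
An \emph{atomic set} of a model $M$ is a set of the form
\[
\{y\in V(M)\mid M\vDash P(w_1,\ldots,w_{i-1},y,w_{i+1},\ldots,w_k)\},
\]
where $P\in\cL$ and the $w_j$ are fixed vertices. The \emph{cells} of a list of sets are the non-empty regions of its Venn diagram. Let $\tau_T(m)$ be the maximum number of cells of at most $m$ atomic sets in a model of $T$. We say that $T$ has \emph{finite VC dimension} if $\tau_T(m)<2^m$ for some $m$.
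\end{definition}

By the Sauer--Shelah Lemma, $T$ has finite VC dimension if and only if $\tau_T(m)=o(m^s)$ for some integer $s\geq2$.

\begin{definition}[Deficiency]
For $\ell\geq2$, let
\begin{align*}
\delta_T^\ell(\cF)&\df\sup\{\delta\in[0,1]\mid\ex_T^\ell(n,\cF)=O(n^{\ell-\delta})\},\\
\delta^\ell(\cB)&\df\sup\{\delta\in[0,1]\mid z^\ell(m,\cB)=O(m^{\ell-\delta})\}.
\end{align*}
We also let $\mu_T^\ell(\cF)\df\min_Q\delta^\ell(\cF_Q)$, where $Q$ ranges over the admissible $\ell$-Ramsey patterns.
\end{definition}

By~\eqref{eq:translate} we have $\ex_T^\ell(\ell m,\cF)\geq z^\ell(m,\cF_Q)$ for admissible $Q$. Hence, for every theory,
\begin{equation}\label{eq:trivial}
\delta_T^\ell(\cF)\leq\mu_T^\ell(\cF).
\end{equation}

\section{Main results}
\label{sec:main}

The partite Ramsey theorem of~\cite{Cor20} says that $H\to_T B$ when $H$ is a large complete $\ell$-partite graph. Our first theorem says that, under finite VC dimension, a sparse $B$ admits a sparse $H$.

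\begin{theorem}\label{thm:Ramsey}
For all integers $s\geq2$ and $t\geq1$ there are positive integers $d_2,d_3,\ldots$ with $d_2=st$ such that the following holds. Suppose that $\tau_T(m)=o(m^s)$, and let $B$ be an $\ell$-split graph of back-degree at most $t$. Then there is an $\ell$-partite graph $H$ with $H\to_T B$ in which every vertex of the $i$-th part, $2\leq i\leq\ell$, has at most $d_i$ neighbors in earlier parts.

Furthermore, the value $d_2=st$ is best possible for all $s$ and $t$.
\end{theorem}

This leads to the analogue of Theorem~\ref{thm:Furedi}.

\begin{theorem}\label{thm:Turan}
Let $s,\ell\geq2$ and $t\geq1$ be integers, and suppose that $\tau_T(m)=o(m^s)$. Put $\epsilon\df1/(d_2\cdots d_\ell)$. Thus $\epsilon$ depends only on $s$, $t$ and $\ell$, and $\epsilon=1/(st)$ when $\ell=2$.
\begin{enumerate}
\item\label{it:copy} For every $\ell$-split graph $B$ of back-degree at most $t$ there is $C$ such that every $T$-graph with at most $n$ vertices and at least $Cn^{\ell-\epsilon}$ cliques of size $\ell$ has a uniform copy of $B$.
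\item\label{it:family} If $\cF_Q$ has a member of back-degree at most $t$ for every admissible $\ell$-Ramsey pattern $Q$, then $\ex_T^\ell(n,\cF)=O(n^{\ell-\epsilon})$.
\item\label{it:gap} If all members of $\cF$ have maximum degree at most $t$, then
\[
\ex_T^\ell(n,\cF)=
\begin{cases}
\Theta(n^\ell),&\text{if $\chi_T(\cF)>\ell$};\\
O(n^{\ell-\epsilon}),&\text{if $\chi_T(\cF)\leq\ell$}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\ell=2$ the saving in the exponent has the right order in $t$ for every $T$. Indeed, let $\cF$ be a finite family of $t$-regular $T$-graphs, with $t\geq2$ and $\chi_T(\cF)\leq2$. The usual deletion argument gives graphs with $\Omega(n^{2-2/t})$ edges that avoid the underlying graphs of $\cF$. Therefore
\[
\frac1{st}\leq\delta_T^2(\cF)\leq\frac2t.
\]
\end{remark}

For binary languages, inequality~\eqref{eq:trivial} can be reversed for all families. This is a counterpart of~\eqref{eq:chi} for the degenerate case.

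\begin{theorem}\label{thm:reduction}
Let $T$ be a theory of finite VC dimension over a binary language. Then there is $c>0$ such that, for every $\ell\geq2$ and every family $\cF$,
\[
c\cdot\mu_T^\ell(\cF)\leq\delta_T^\ell(\cF)\leq\mu_T^\ell(\cF).
\]
\end{theorem}

Finally, for binary languages the hypothesis of the last two theorems is necessary, and it can be tested. A \emph{matching} is a $T$-graph of maximum degree at most $1$.

\begin{theorem}\label{thm:dichotomy}
For a theory $T$ over a binary language, the following are equivalent.
\begin{enumerate}
\item\label{it:VC} $T$ has finite VC dimension.
\item\label{it:red} There is $c>0$ such that $\delta_T^2(\cF)\geq c\cdot\mu_T^2(\cF)$ for every family $\cF$.
\item\label{it:match} There is $c>0$ such that $\delta_T^2(\cF)\geq c$ for every finite family $\cF$ of matchings with $\chi_T(\cF)\leq2$.
\end{enumerate}
Furthermore, there is an algorithm that decides, from a finite list of universal axioms of $T$, whether these conditions hold.
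\end{theorem}

\section{Uniform transversals of intersecting families}
\label{sec:transversals}

In this section $s\geq2$ and $\tau_T(m)=o(m^s)$. We consider families of arbitrary vertex sets, not necessarily definable, any $s$ of which have many common vertices. We will split such a family into boundedly many classes, so that every short sequence of sets from one class has a uniform transversal.

For vertex sets $N$ and $X$ of a structure, let
\[
\cl_X(N)\df\{z\mid z\equiv_X y\text{ for some }y\in N\setminus X\}.
\]
This set contains $N\setminus X$, is disjoint from $X$, and can only shrink when $X$ grows.

The next lemma is an instance of the $(p,q)$-theorem of Matou\v{s}ek~\cite{Mat04}, which follows the method of Alon and Kleitman~\cite{AK92}. We include the argument to make clear that the constant is independent of the model. It uses the $\epsilon$-net theorem~\cite{HW87}: if a finite set system has VC dimension at most $d$ and all its members have mass at least $\epsilon$ under some probability measure, then a set of size bounded in terms of $d$ and $\epsilon$ meets all its members.

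\begin{lemma}\label{lem:pierce}
For every $L\geq1$ there is a positive integer $C_L$ with the following property. Let $\cN$ be a family of vertex sets of a model of $T$, any $s$ of which (not necessarily distinct) have more than $sL$ common vertices. Then some set of at most $C_L$ vertices meets $\cl_X(N)$ whenever $N\in\cN$ and $|X|\leq L$.
\end{lemma}

\begin{proof}
Let $\cH$ be the family of all these sets $\cl_X(N)$. Any $s$ members of $\cH$ have a common vertex, because $\cl_X(N)\supseteq N\setminus X$.

Outside $X$, the set $\cl_X(N)$ is a union of cells of the atomic sets with parameters in $X$, and there are at most $L'\df r|\cL|L^{r-1}$ of those. Hence any $m$ members of $\cH$ have at most $\tau_T(L'm)+Lm=o(m^s)$ cells. Fix $m\geq s$, depending only on $T$, $s$ and $L$, for which this bound is less than $\frac12\binom ms$.

We claim that, for every probability measure on $\cH$, some vertex lies in a random member of $\cH$ with probability at least $1/(2m)$. Suppose not, and sample $h_1,\ldots,h_m\in\cH$ independently. For each $J\subseteq[m]$ of size $s$, let $v_J$ be the first vertex of $\bigcap_{j\in J}h_j$ in a fixed order of the vertices. Conditionally on $(h_j)_{j\in J}$, the vertex $v_J$ lies in no $h_i$ with $i\notin J$ with probability at least $1/2$. Different sets $J$ for which this happens give different cells. So the expected number of cells is at least $\frac12\binom ms$, a contradiction.

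By the minimax theorem, some probability measure on the vertices gives mass at least $1/(2m)$ to every member of $\cH$. No $m$ members of $\cH$ have $2^m$ cells, so $\cH$ has VC dimension less than $2^m$. The $\epsilon$-net theorem finishes the proof.
\end{proof}

In the next proof we take a limit of the piercing sets along an ultrafilter and realize the limit type repeatedly. In model-theoretic terms, this is a Morley sequence of a finitely satisfiable type. Both this notion and the use of the $(p,q)$-theorem to produce invariant types are standard; see~\cite{Sim15}.

\begin{proposition}\label{prop:transversal}
For every $k\geq1$ there is $C$ with the following property. Let $\cN$ be a family of vertex sets of a model $M$ of $T$, any $s$ of which (not necessarily distinct) have more than $C$ common vertices. Then there are a set $Z\subseteq V(M)$ with $|Z|\leq C$ and a coloring of $\cN$ with at most $C$ colors such that the following holds.

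For every $A\subseteq V(M)$ with $|A|\leq k$ and all $N_1,\ldots,N_k\in\cN$ of the same color, there are distinct vertices $y_j\in N_j\setminus A$, $j\in[k]$, such that
\begin{equation}\label{eq:star}
\bar a\equiv_Z\bar a'\implies(\bar a,\bar y)\equiv(\bar a',\bar y')
\end{equation}
for all (possibly empty) tuples $\bar a,\bar a'$ from $A$ and all subsequences $\bar y,\bar y'$ of $(y_1,\ldots,y_k)$ of equal length.
\end{proposition}

\begin{proof}
Split $\NN$ into consecutive intervals $I_1,I_2,\ldots$ with $|I_L|=C_L$, and let $J_n\df I_1\cup\cdots\cup I_n$. Suppose that no $C$ works. For each $n\geq1$, fix a counterexample $(M_n,\cN_n)$ for some $C\geq\max\{sn,2^{n2^{|J_n|}}\}$.

Lemma~\ref{lem:pierce} gives vertices $z_i^n$, $i\in J_n$, not necessarily distinct, such that the sets
\[
S_n(N,X)\df\{i\in J_n\mid z_i^n\in\cl_X(N)\}
\]
meet $I_L$ whenever $N\in\cN_n$ and $|X|\leq L\leq n$. Let $Z_n\df\{z_i^n\mid i\in J_n\}$, and color each $N\in\cN_n$ by the list of the $n$ families
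\[
\{S_n(N,X)\mid X\subseteq V(M_n),\ |X|\leq L\}\qquad(L\in[n]).
\]
Then $|Z_n|\leq C$ and there are at most $C$ colors. As we started from a counterexample, there are a set $A_n$ and sets $N_1^n,\ldots,N_k^n$ of the same color for which the required vertices do not exist. Enlarging $A_n$ if it is empty, we list it as $a_1^n,\ldots,a_k^n$, allowing repetitions.

Fix a non-principal ultrafilter on the positive integers; ``most $n$'' will refer to it. Let $M^*$ be the ultraproduct of the structures $M_n$, expanded by unary predicates for $N_1^n,\ldots,N_k^n$. It is $\aleph_1$-saturated. Let $N_j$, $a_j$ and $z_i$ be the resulting sets and elements of $M^*$, and put $A\df\{a_1,\ldots,a_k\}$ and $Z\df\{z_i\mid i\in\NN\}$. The relations $\equiv_X$ continue to refer to the language $\cL$ only. For finite $X\subseteq V(M^*)$, let
\[
S(N_j,X)\df\{i\in\NN\mid z_i\in\cl_X(N_j)\}.
\]
Represent $X$ by sets $X_n$ of size at most $L$. The condition $z_i\in\cl_X(N_j)$ is first-order. So, by \L{}o\'s's Theorem, $i\in S(N_j,X)$ if and only if $i\in S_n(N_j^n,X_n)$ for most $n$. This has two consequences.
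\begin{itemize}
\item The set $S(N_j,X)$ is non-empty, because $S_n(N_j^n,X_n)$ meets the finite set $I_L$ for all $n\geq L$.
\item There is a finite $X'$ with $S(N_j,X)=S(N_1,X')$. Indeed, $N_j^n$ and $N_1^n$ have the same color, so for $n\geq L$ there is $X_n'$ of size at most $L$ with $S_n(N_j^n,X_n)=S_n(N_1^n,X_n')$. Let $X'$ be the ultraproduct of these sets.
\end{itemize}
Since $S(N_1,X\cup X')\subseteq S(N_1,X)\cap S(N_1,X')$, some ultrafilter $\cU$ on $\NN$ contains all the sets $S(N_1,X)$. By the second item, it contains all the sets $S(N_j,X)$.

Call a quantifier-free $\cL$-formula $\varphi(y)$ with parameters in $M^*$ \emph{generic} if $\{i\mid M^*\vDash\varphi(z_i)\}\in\cU$. Given $j$ and finitely many generic formulas with parameters in a finite set $X$, there is $i\in S(N_j,X)$ such that $z_i$ satisfies all of them. Hence some vertex of $N_j\setminus X$ satisfies all of them. By saturation, for every countable $X$ some vertex of $N_j\setminus X$ satisfies all generic formulas with parameters in $X$. We choose $y_1,\ldots,y_k$ in turn, letting $y_j\in N_j$ be such a vertex for $X=Z\cup A\cup\{y_1,\ldots,y_{j-1}\}$.

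We claim that, for tuples as in the statement, $\bar a\equiv_Z\bar a'$ implies $(\bar a,\bar y)\equiv_Z(\bar a',\bar y')$. We use induction on the length of $\bar y$, the case of length $0$ being trivial. Write the two tuples as $(\bar b,y_j)$ and $(\bar b',y_{j'})$, so that $\bar b\equiv_Z\bar b'$ by induction. For every quantifier-free formula $\varphi$ with parameters in $Z$, we have $\varphi(\bar b,z_i)\leftrightarrow\varphi(\bar b',z_i)$ for all $i$. Therefore
\begin{align*}
M^*\vDash\varphi(\bar b,y_j)&\iff\varphi(\bar b,y)\text{ is generic}\\
&\iff\varphi(\bar b',y)\text{ is generic}\iff M^*\vDash\varphi(\bar b',y_{j'}),
\end{align*}
which proves the claim.

Finally, represent each $y_j$ by vertices $y_j^n$. For most $n$ these are distinct and $y_j^n\in N_j^n\setminus A_n$. It suffices to verify~\eqref{eq:star} for tuples of total length at most $r$, so there are only finitely many choices of indices to check. Fix one. If $\bar a^n\equiv_{Z_n}\bar a'^n$ for most $n$, then $\bar a\equiv_Z\bar a'$, so the conclusion of~\eqref{eq:star} holds in $M^*$ and hence in $M_n$ for most $n$. Otherwise the hypothesis of~\eqref{eq:star} fails for most $n$. Thus, for most $n$, the vertices $y_1^n,\ldots,y_k^n$ have all the required properties, a contradiction.
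\end{proof}

\section{The sparse partite Ramsey theorem}
\label{sec:Ramsey}

We now prove Theorem~\ref{thm:Ramsey}. For finite $S\subseteq\NN$ we define graphs $H_i(S)$, together with the numbers $d_i$, by recursion.

The graph $H_1(S)$ is the edgeless graph on $U_1(S)\df S$. For $i\geq2$, the graph $H_i(S)$ is obtained from $H_{i-1}(S)$ by adding a part $U_i(S)$. Its elements are the formal tuples $(v_1,\ldots,v_{d_i},j)$ with $v_1,\ldots,v_{d_i}\in V(H_{i-1}(S))$ and $j\in S$, and such an element is adjacent to $v_1,\ldots,v_{d_i}$. Thus every vertex is a nested expression in numbers from $S$, and $H_i(S')$ is an induced subgraph of $H_i(S)$ whenever $S'\subseteq S$.

A $t$-tuple of vertices of $H_i(S)$ is \emph{relevant} if $i\geq2$, or if $i=1$ and the tuple is strictly increasing. Two relevant tuples have the same \emph{shape} if one is obtained from the other by applying an increasing bijection to the numbers occurring in it. The total number $f_i$ of shapes, over all $S$, is finite and depends only on $t,d_2,\ldots,d_i$. We set
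\[
d_{i+1}\df stf_i.
\]
As $f_1=1$, this gives $d_2=st$.

Say that a copy of a split graph is \emph{uniform over $Z_0$} if $\bar u\equiv_{Z_0}\bar v$ for all tuples from its image of the same split type.

\begin{claim}\label{clm:induction}
Suppose that $\tau_T(m)=o(m^s)$. For every $\ell$-split graph $B$ of back-degree at most $t$ and every $k_0$, the following holds whenever $|S|$ is large enough. If $M$ is a model of $T$ with $V(M)\supseteq V(H_\ell(S))$, and $Z_0\subseteq V(M)$ has size at most $k_0$, then $H_\ell(S)$ has a copy of $B$ that is uniform over $Z_0$.
\end{claim}

\begin{proof}
We use induction on $\ell$. For $\ell=1$, color the increasing tuples from $S$ of length at most $r$ by their $\equiv_{Z_0}$-classes, and apply Ramsey's Theorem.

Let $\ell\geq2$. Put $k\df|V(B)|+k_0+1$, and let $C$ be given by Proposition~\ref{prop:transversal}. For a set or tuple $W$ of vertices of $H_{\ell-1}(S)$, let $N(W)$ be its set of common neighbors in $U_\ell(S)$. Define
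\[
\cN\df\{N(W)\mid W\subseteq V(H_{\ell-1}(S)),\ |W|\leq tf_{\ell-1}\}.
\]
Since $d_\ell=stf_{\ell-1}$, any $s$ members of $\cN$ have at least $|S|$ common vertices. We may assume that $|S|>C$, so Proposition~\ref{prop:transversal} provides a set $Z$ and a coloring of $\cN$.

For a relevant tuple $D$ of $H_{\ell-1}(S)$, let $\Gamma(D)$ be the set of colors of those members of $\cN$ that are contained in $N(D)$. There are at most $2^C$ possible values of $\Gamma(D)$, and a tuple of a given shape is determined by the set of numbers occurring in it. Applying Ramsey's Theorem once for each shape, we find $S'\subseteq S$ such that, within $H_{\ell-1}(S')$, the set $\Gamma(D)$ depends only on the shape of $D$. By taking $|S|$ large we can make $|S'|$ as large as we wish in terms of $T$, $s$, $t$, $B$ and $k_0$.

Choose one relevant tuple of $H_{\ell-1}(S')$ of each shape that occurs there, and let $W$ be the set of all their entries. Then $N(W)\in\cN$; let $\gamma$ be its color. We have $\gamma\in\Gamma(D)$ for each chosen tuple $D$, and hence for every relevant tuple of $H_{\ell-1}(S')$.

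By induction, $H_{\ell-1}(S')$ has a copy of the first $\ell-1$ parts of $B$ that is uniform over $Z\cup Z_0$. Let $A^-$ be its image, and let $b_1<\cdots<b_q$ be the last part of $B$. The images of the neighbors of $b_j$ are among the entries of some relevant tuple $D_j$ of $H_{\ell-1}(S')$. Choose $N_j\in\cN$ of color $\gamma$ with $N_j\subseteq N(D_j)$, and put $N_j\df N(W)$ for $q<j\leq k$. Proposition~\ref{prop:transversal} with $A\df A^-\cup Z_0$ gives distinct vertices $y_j\in N_j\setminus A$. Mapping $b_j$ to $y_j$ completes a copy of $B$.

It remains to check uniformity. Take two tuples from the image with the same split type. After removing repeated entries and permuting both tuples in the same way, they have the form $(\bar a,\bar y)$ and $(\bar a',\bar y')$. Here $\bar a,\bar a'$ are tuples from $A^-$ of the same split type, and $\bar y,\bar y'$ are subsequences of $(y_1,\ldots,y_q)$ of equal length. Let $\bar z$ enumerate $Z_0$. Since $\bar a\equiv_{Z\cup Z_0}\bar a'$, we have $(\bar a,\bar z)\equiv_Z(\bar a',\bar z)$. By~\eqref{eq:star} we get $(\bar a,\bar z,\bar y)\equiv(\bar a',\bar z,\bar y')$, that is, $(\bar a,\bar y)\equiv_{Z_0}(\bar a',\bar y')$.
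\end{proof}

\begin{proofof}{Theorem~\ref{thm:Ramsey}}
The first assertion is Claim~\ref{clm:induction} with $Z_0=\varnothing$ and $H=H_\ell(S)$.

For the second, let $T$ be the theory of $s-1$ linear orders $<_1,\ldots,<_{s-1}$. Then $\tau_T(m)\leq(m+1)^{s-1}=o(m^s)$. Let $q\geq st$ be large, and define a $2$-split graph $B$ of back-degree $t$ as follows. The part $V_1$ consists of $q$ consecutive blocks of size $t$. The part $V_2$ is $[q]\times[q]$, ordered lexicographically, and $(j,b)$ is adjacent exactly to the vertices of the $b$-th block. We show that $H\to_TB$ fails for every bipartite graph $H$ with classes $U_1,U_2$ in which all vertices of $U_2$ have degree less than $st$.

Fix a linear order on $U_1$. For $y\in U_2$ and $i\in[s-1]$, let $e_i(y)$ be the $(it)$-th smallest neighbor of $y$, or $+\infty$ if there is none. Choose the orders on $V(H)$ so that $<_1$ extends the fixed order on $U_1$, and so that $e_i(y)<e_i(y')$ implies $y<_iy'$.

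Suppose that there is a uniform copy of $B$. The vertices of $V_1$ have degree $q\geq st$, so $V_1$ is mapped into $U_1$ and $V_2$ into $U_2$. By uniformity the map is monotone on $V_1$, so the images of the blocks span pairwise disjoint intervals $J_1,\ldots,J_q$ of $U_1$. Let $y_{j,b}$ be the image of $(j,b)$. Among all neighbors of $y_{j,b}$, those in $J_b$ occupy at least $t$ consecutive ranks in $[st-1]$, and one of these ranks is a multiple of $t$. Hence $e_i(y_{j,b})\in J_b$ for some $i\in[s-1]$; color $(j,b)$ with one such $i$.

As $q$ is large, there are $j<j'$ and $b<b'$ such that $(j,b)$, $(j,b')$ and $(j',b)$ have the same color $i$. These three vertices are increasing in $V_2$, while the values of $e_i$ at their images lie in $J_b$, $J_{b'}$ and $J_b$, respectively. So the images are not monotone in $<_i$, contradicting uniformity.
\end{proofof}

\section{Tur\'an exponents from the Ramsey theorem}
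\label{sec:Turan}

To deduce Theorem~\ref{thm:Turan} we need the following routine application of dependent random choice, in the style of~\cite{AKS03}. Its case $\ell=2$ is Theorem~\ref{thm:Furedi}.

\begin{lemma}\label{lem:DRC}
Let $H$ be an $\ell$-partite graph in which every vertex of the $i$-th part, $2\leq i\leq\ell$, has at most $d_i\geq1$ neighbors in earlier parts. Let $\epsilon\df1/(d_2\cdots d_\ell)$. There is $C$ such that every graph with at most $n$ vertices and at least $Cn^{\ell-\epsilon}$ cliques of size $\ell$ has a copy of $H$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=1$ we have $\epsilon=1$ and the statement is trivial. Let $\ell\geq2$, $d\df d_\ell$ and $h\df|V(H)|$. Add isolated vertices to the given graph $G$ so that it has exactly $n$ vertices; they will not be used in the copy. Write $\kappa_i$ for the number of ordered $i$-cliques of a graph divided by $n^i$, so that $\kappa_\ell(G)\geq Cn^{-\epsilon}$.

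Pick $d$ vertices independently and uniformly, and let $W$ be their common neighborhood. By convexity, the expectation of $\kappa_{\ell-1}(G[W])$ is at least $\kappa_\ell(G)^d$. The expected number of $d$-tuples from $W$ with fewer than $h$ common neighbors in $G$ is at most $n^d(h/n)^d=h^d$. Delete one vertex from each such tuple; each deletion lowers $\kappa_{\ell-1}$ by at most $\ell/n$. Since $d\epsilon\leq1$, we obtain an induced subgraph $G'$ with
\[
\kappa_{\ell-1}(G')\geq\kappa_\ell(G)^d-\frac{\ell h^d}{n}\geq(C^d-\ell h^d)\,n^{-d\epsilon}
\]
in which every $d$-tuple has at least $h$ common neighbors in $G$. If $C$ is large, then by induction $G'$ has a copy of the first $\ell-1$ parts of $H$. The vertices of the last part can now be embedded one at a time.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:Turan}}
For item~\ref{it:copy}, take $H$ from Theorem~\ref{thm:Ramsey}. Lemma~\ref{lem:DRC} finds a copy of $H$, and $H\to_TB$ gives a uniform copy of $B$ inside it.

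For item~\ref{it:family}, choose $B_Q\in\cF_Q$ of back-degree at most $t$ for each admissible $Q$. Let $B$ be the disjoint union of these split graphs, with the orders concatenated and with $m_0$ isolated vertices added to each part. Then $B$ has back-degree at most $t$. By~\eqref{eq:admissible}, a uniform copy of $B$ induces $Q[B]$ for some admissible $Q$. As $B$ contains $B_Q$, by~\eqref{eq:translate} a $T$-graph with such a copy contains a member of $\cF$. Now apply item~\ref{it:copy}.

For item~\ref{it:gap}, the case $\chi_T(\cF)\leq\ell$ follows from~\eqref{eq:chi} and item~\ref{it:family}. If $\chi_T(\cF)>\ell$, then $\cF_Q=\varnothing$ for some admissible $Q$. Applying~\eqref{eq:translate} to a complete $\ell$-partite graph gives $\ex_T^\ell(n,\cF)\geq\lfloor n/\ell\rfloor^\ell$.
\end{proofof}

\section{The binary case}
\label{sec:binary}

This section contains the proofs of Theorems~\ref{thm:reduction} and~\ref{thm:dichotomy}, and $\cL$ is binary throughout. The \emph{link} of an ordered pair $(x,y)$ of vertices is the list of truth values of $P(x,y)$ and $P(y,x)$ for all binary $P\in\cL$. Let $\Omega$ be the finite set of possible links.

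We use three known results.
\begin{itemize}
\item (Haussler~\cite{Hau95}.) In a set system of VC dimension at most $d$ on $n$ points, a subfamily whose members pairwise differ in at least $\eta n$ points has size $O_d(\eta^{-d})$.
\item (Nguyen--Scott--Seymour~\cite{NSS23}.) For every $d$ there is $c_d>0$ such that every $n$-vertex graph whose neighborhoods form a system of VC dimension at most $d$ has a clique or an independent set of size at least $n^{c_d}$.
\item (Natarajan~\cite{Nat89}.) If $\cW\subseteq\Omega^Y$ has more than $(|Y||\Omega|^2)^d$ elements, then there are $Y'\subseteq Y$ of size $d$ and letters $\alpha_y\neq\beta_y$, $y\in Y'$, such that every element of $\prod_{y\in Y'}\{\alpha_y,\beta_y\}$ extends to a word of $\cW$.
\end{itemize}

The following lemma is a variant of the regularity lemmas for bounded VC dimension~\cite{LS10,FPS19}. Its blocks are small, but they are exactly uniform.

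\begin{lemma}\label{lem:blocks}
If $T$ has finite VC dimension, then there is $c\in(0,1/2]$ with the following property. Let $M$ be a model with $n$ vertices, where $n$ is large, and let $m\df\lfloor n^c\rfloor$. Then there are disjoint linearly ordered sets of size $m$, called \emph{blocks}, such that
\begin{enumerate}
\item all but $O(n/m)$ vertices lie in a block;
\item $M$ is uniform on each block;
\item all but $O(n^2/m^3)$ pairs of distinct blocks $X,Y$ are \emph{good}, meaning that all pairs in $X\times Y$ have the same link.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order on $V(M)$. For each binary $P$, consider the two graphs with edge sets
\[
\{uv\mid u<v,\ P(u,v)\}\qquad\text{and}\qquad\{uv\mid u<v,\ P(v,u)\}.
\]
In each of them the neighborhoods have at most $(2k+1)\tau_T(2k)$ traces on a set of $k$ vertices. So these graphs, and their induced subgraphs, have VC dimension bounded in terms of $T$. Apply~\cite{NSS23} to them one after another, and the pigeonhole principle to the unary predicates. This gives $b=b(T)\geq1$ such that, for $m\geq2$, every set of at least $m^b$ vertices has a subset of size $m$ on which $M$ is uniform.

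Say that $w$ \emph{separates} $v$ from $v'$ if $(v,w)$ and $(v',w)$ have different links. Associate with each vertex $v$ the set of triples
\[
\{(P,w,0)\mid P(v,w)\}\cup\{(P,w,1)\mid P(w,v)\}.
\]
These sets live on at most $2|\cL|n$ points. Each point corresponds to an atomic set, so the VC dimension of the system is at most some $d=d(T)$. Put $\eta\df m^{-3}$ and apply Haussler's lemma to a maximal separated subfamily. We obtain a partition of $V(M)$ into $O(m^{3d})$ classes such that any two vertices of one class are separated by $O(n/m^3)$ vertices.

From each class, remove uniform blocks of size $m$ for as long as possible. This leaves $O(m^{3d+b})$ vertices, which is $O(n/m)$ if we take $c\df1/(3d+b+1)$.

For a block $X$ with first vertex $x_0$, let $S(X)$ be the set of vertices that separate $x_0$ from some other vertex of $X$. Then $|S(X)|=O(n/m^2)$. Suppose that blocks $X,Y$, with first vertices $x_0,y_0$, satisfy $Y\cap S(X)=X\cap S(Y)=\varnothing$. Then for $x\in X$ and $y\in Y$, the pairs $(x,y)$, $(x_0,y)$ and $(x_0,y_0)$ have the same link, so the two blocks form a good pair. Hence at most $(n/m)\cdot O(n/m^2)$ pairs of blocks are not good.
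\end{proof}

\begin{proofof}{Theorem~\ref{thm:reduction}}
The upper bound is~\eqref{eq:trivial}. For the lower bound we may assume that $\mu_T^\ell(\cF)>0$. Fix $\delta$ with $0<\delta<\mu_T^\ell(\cF)$, so that $z^\ell(m,\cF_Q)=O(m^{\ell-\delta})$ for all admissible $Q$. Let $(M,G)$ be a $T$-graph with $n$ vertices that contains no member of $\cF$, where $n$ is large, and apply Lemma~\ref{lem:blocks}.

There are $O(n^\ell/m)$ sets of $\ell$ vertices that have a vertex outside the blocks, or two vertices in one block, or two vertices in a pair of blocks that is not good. Every other $\ell$-clique has one vertex in each of $\ell$ pairwise good blocks.

Since $\cL$ is binary, $M$ is uniform on the split set formed by $\ell$ such blocks. By~\eqref{eq:admissible}, its pattern $Q$ is admissible. By~\eqref{eq:translate}, the edges of $G$ between these blocks form a split graph that contains no member of $\cF_Q$. The number of $\ell$-cliques of $G$ is therefore at most
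\[
(n/m)^\ell\cdot O(m^{\ell-\delta})+O(n^\ell/m)=O(n^{\ell-c\delta}).
\]
Letting $\delta$ tend to $\mu_T^\ell(\cF)$ completes the proof.
\end{proofof}

For the converse and for the algorithm, we need a finite certificate of infinite VC dimension.

\begin{definition}[Free templates]
A \emph{template} $\Theta$ consists of two $1$-Ramsey patterns $Q_1,Q_2$ and two distinct links $\alpha,\beta$. For a $2$-split graph $B$ with parts $V_1,V_2$, let $\Theta[B]$ be the structure that induces $Q_i[V_i]$ on $V_i$ and in which $(x,y)\in V_1\times V_2$ has link $\alpha$ if $xy$ is an edge of $B$, and link $\beta$ otherwise. The template is \emph{free} if $\Theta[B]$ is a model of $T$ for every $B$.
\end{definition}

\begin{lemma}\label{lem:template}
$T$ has infinite VC dimension if and only if it has a free template.
\end{lemma}

\begin{proof}
Given a free template, take $B$ with $|V_1|=m$ in which every subset of $V_1$ is the neighborhood of a vertex of $V_2$. A predicate on which $\alpha$ and $\beta$ differ then gives $m$ atomic sets of $\Theta[B]$ with $2^m$ cells.

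Conversely, suppose that $\tau_T(m)=2^m$ for all $m$. By the pigeonhole principle, there is a binary predicate $P$ with the following property, possibly after exchanging its arguments. There are models with arbitrarily large sets $W$ such that every subset of $W$ equals $\{w\in W\mid P(y,w)\}$ for some vertex $y$. After discarding half of $W$, each subset has more than $|W|$ witnesses $y$, so we may take $y\notin W$. By Ramsey's Theorem, we may also assume that $W$ is linearly ordered and that the model is uniform on it.

Fix $k$, and choose $k_1$, $k_2$, $k_3$ in turn, each sufficiently large. Take $W$ to consist of $k_3$ consecutive intervals of size $2^{k_2}$, and identify each interval with $\{0,1\}^{k_2}$. Choose $y_1,\ldots,y_{k_2}\notin W$ so that $P(y_i,w)$ holds if and only if the $i$-th coordinate of $w$ is $1$. These vertices are distinct, and by Ramsey's Theorem the model is uniform on some subsequence $Y$ of length $k_1$.

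Give each $w\in W$ the word in $\Omega^Y$ that lists the links of the pairs $(w,y)$. Every interval has at least $2^{k_1}$ different words. As $k_3$ is large, some $k$ intervals have the same set $\cW$ of words. As $k_1$ is large, Natarajan's lemma applies to $\cW$ with $d=k|\Omega|^2$. By the pigeonhole principle, we get $Y''\subseteq Y$ of size $k$ and links $\alpha\neq\beta$ such that every element of $\{\alpha,\beta\}^{Y''}$ extends to a word of $\cW$.

By choosing one vertex from each of the $k$ intervals, we can now realize any $k\times k$ array of the links $\alpha,\beta$ against $Y''$. So there is a template $\Theta$ such that $\Theta[B]$ is a model whenever both parts of $B$ have size at most $k$. There are finitely many templates, so one of them works for all $k$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dichotomy}}
Condition~\ref{it:VC} implies~\ref{it:red} by Theorem~\ref{thm:reduction}, and it implies~\ref{it:match} by Theorem~\ref{thm:Turan}.

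Suppose that~\ref{it:VC} fails, and let $\Theta$ be a free template. For $u\geq2$, let $B_u$ be the $2u\times2u$ identity matrix, with edges $a_ib_i$, and let
\begin{equation}\label{eq:Mu}
\cM_u\df\{(Q[B_u],B_u)\mid Q\text{ is an admissible $2$-Ramsey pattern}\}.
\end{equation}
This is a finite family of matchings, and $\chi_T(\cM_u)\leq2$ by~\eqref{eq:chi}. A matrix that does not contain $B_u$ has fewer than $2u$ ones on each diagonal, so $\mu_T^2(\cM_u)=1$.

By the deletion method, there is a $2$-split graph $G$ with $n$ vertices, $\Omega(n^{2-2/u})$ edges and no copy of $K_{u,u}$. Suppose that the $T$-graph $(\Theta[G],G)$ contains a member of $\cM_u$, and identify that member with its image. For some set $I$ of $u$ indices, the vertices $a_i$ with $i\in I$ lie in one part of $G$, and then the vertices $b_i$ with $i\in I$ lie in the other. All pairs $(a_i,b_j)$ have the same link, and $a_ib_i$ is an edge of $G$. As the link determines adjacency between the two parts, $a_ib_j$ is an edge for all $i,j\in I$, a contradiction. Hence $\delta_T^2(\cM_u)\leq2/u$ for every $u$, and both~\ref{it:red} and~\ref{it:match} fail.

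Finally, suppose that $T$ is given by finitely many universal axioms, each with at most $k$ variables. A structure is a model if and only if all its substructures with at most $k$ vertices are. So a template $\Theta$ is free if and only if $\Theta[B]$ is a model for each of the finitely many $B$ with at most $k$ vertices. The algorithm tests this for every template and applies Lemma~\ref{lem:template}.
\end{proofof}

\section{Applications to concrete theories}
\label{sec:concrete}

We begin with graphs whose vertices are points of Euclidean space. The theories in question need not be finitely axiomatizable.

\begin{proposition}\label{prop:semialgebraic}
Fix $d\geq1$ and finitely many semialgebraic relations on $\RR^d$, of any arities. Let $T$ be the theory of the structures that they induce on finite sets of points. If all members of $\cF$ have maximum degree at most $t$, then $\ex_T^2(n,\cF)$ is either $\Theta(n^2)$ or $O(n^{2-1/((d+1)t)})$.
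\end{proposition}

\begin{proof}
Apart from boundedly many points, each atomic set is described by the signs of boundedly many polynomials of bounded degree in $d$ variables. The bound of Pollack and Roy~\cite{PR93} on sign patterns gives $\tau_T(m)=O(m^d)$. Apply Theorem~\ref{thm:Turan} with $s=d+1$.
\end{proof}

In particular, the exponent does not depend on the degrees or the arities of the relations. For geometric graphs, that is, graphs on planar point sets with no three points collinear, uniform copies have a concrete meaning.

\begin{proposition}
Let $B$ be a zero-one matrix with at most $t$ ones in each row. There is $C$ such that every geometric graph with $n$ vertices and at least $Cn^{2-1/(3t)}$ edges has a copy of $B$ with the following properties. Each of the two parts, in its prescribed order, is the sequence of vertices of a convex polygon, and no line through two points of one part separates the other part.
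\end{proposition}

\begin{proof}
Use the ternary predicate for the orientation of a triple, and apply Theorem~\ref{thm:Turan}\ref{it:copy} with $s=3$. In a uniform copy, all increasing triples of one part have the same orientation, which gives the first property. The orientation of $(v,v',w)$, with $v<v'$ in one part and $w$ in the other, does not depend on $w$, which gives the second.
\end{proof}

The next example shows that the dependence on the dimension is real, and that for $t=1$ we determine it up to an additive constant in the denominator.

\begin{proposition}
For every $d\geq2$ there are a binary theory $T$ with $\tau_T(m)=O(m^d)$ and a finite family $\cF$ of matchings such that $\ex_T^2(n,\cF)$ is $\Omega(n^{2-1/d})$ and $O(n^{2-1/(d+1)})$.
\end{proposition}

\begin{proof}
The norm graph of Koll\'ar, R\'onyai and Szab\'o~\cite{KRS96} has vertex set $\FF_{q^d}$, and distinct $x,y$ are adjacent when the norm of $x+y$ over $\FF_q$ is $1$. It has $\Omega(q^{2d-1})$ edges and no copy of $K_{d,d!+1}$. Let $T$ be the theory of the induced subgraphs of these graphs, for all prime powers $q$. Up to one point, each atomic set is the zero set of a polynomial of degree $d$ in $d$ variables over $\FF_q$. The bound of~\cite{RBG01} on zero patterns gives $\tau_T(m)=O(m^d)$.

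Let $\cF\df\cM_u$ as in~\eqref{eq:Mu}, with $u>d!$. The upper bound follows from Theorem~\ref{thm:Turan} with $s=d+1$. For the lower bound, use a norm graph both as the model and as the graph. In a member of $\cM_u$ contained in this $T$-graph, all pairs $(a_i,b_j)$ have the link of an edge, which would give a copy of $K_{2u,2u}$.
\end{proof}

Lastly, Theorem~\ref{thm:reduction} carries every polynomial bound for zero-one matrices over to all binary theories of finite VC dimension. These include permutations, posets of bounded dimension, and intersection graphs of segments or disks.

\begin{proposition}
Let $T$ be a binary theory of finite VC dimension, and let $c$ be as in Theorem~\ref{thm:reduction}. If $\cF_Q$ contains a forest for every admissible $2$-Ramsey pattern $Q$, then $\ex_T^2(n,\cF)\leq n^{2-c+o(1)}$. If each $\cF_Q$ contains a matrix with at most $t$ ones in every row or at most $t$ ones in every column, then $\ex_T^2(n,\cF)\leq n^{2-c/t+o(1)}$.
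\end{proposition}

\begin{proof}
The bounds of~\cite{GL26} and~\cite{JJMM24} quoted in the introduction give $\mu_T^2(\cF)=1$ and $\mu_T^2(\cF)\geq1/t$, respectively.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For graphs without extra structure, Alon, Krivelevich and Sudakov~\cite{AKS03} also proved the bound $O(n^{2-1/(4d)})$ for $d$-degenerate bipartite graphs. We do not know whether $d$-degenerate zero-one matrices have deficiency $\Omega(1/d)$. By Theorem~\ref{thm:reduction}, a positive answer would extend to every binary theory of finite VC dimension.

Our proof of Theorem~\ref{thm:reduction} needs uniform sets of polynomial size. These can fail to exist in higher arity, as planar point sets with no large convex subset show. Does the reduction to matrices still hold for all theories of finite VC dimension? It would also be interesting to find the correct form of Theorem~\ref{thm:dichotomy} in higher arity.

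The value $st$ is optimal in Theorem~\ref{thm:Ramsey}, but it need not be optimal in Theorem~\ref{thm:Turan}: for one linear order we get the exponent $2-1/(2t)$, whereas~\cite{JJMM24} gives $2-1/t+o(1)$. Is there a theory of finite VC dimension for which the least deficiency in Theorem~\ref{thm:Turan}\ref{it:family}, with $\ell=2$, is not $(1+o(1))/t$ as $t\to\infty$?

Finally, a linear order on pairs of vertices has infinite VC dimension, so the edge-ordered graphs of~\cite{GMN23} lie outside the scope of our upper bounds. Their forbidden patterns constrain only the pairs that are edges, and an analogue of Theorem~\ref{thm:Furedi} for them may still hold.

\end{document}
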